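\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\Alc}{\mathfrak{A}}
\newcommand{\Dom}{\mathfrak{U}}
\newcommand{\on}{\operatorname}
\newcommand{\U}{\on{U}}
\newcommand{\SU}{\on{SU}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\tr}{\on{tr}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\Waff}{W_{\on{aff}}}
\newcommand{\om}{\omega}
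\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Flat connections and complex cobordism]
{Flat connections in arbitrary genus\\ and complex cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct stably complex cobordisms between moduli spaces of flat
$\U(n)$- or $\SU(n)$-connections on a surface of any genus and explicit
submanifolds of symplectic quotients of products of flag manifolds and
Grassmann bundles. For every simply connected simple group we refine the
oriented genus zero cobordism of Meinrenken and Woodward to a complex
one, and extend it to higher genus after passing to a space of finite
degree over the moduli space. For $F_4$, $E_6$ and $E_8$ we show that a
handle cannot be replaced equivariantly by a Hamiltonian space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

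Let $G$ be a compact connected Lie group and $\Sigma$ a compact oriented
surface of genus $h$ with $b+1$ boundary circles. For $h=0$ and $G$
simple and simply connected, Meinrenken and Woodward \cite{MW1} proved
that a generic moduli space of flat $G$-connections on $\Sigma$ is
cobordant to a signed union of symplectic quotients of products of
coadjoint orbits. Theirs is a cobordism of oriented orbifolds with closed
$2$-forms. It determines Pontrjagin numbers but not Chern numbers, and
higher genus is reached only afterwards, by integrating volume formulas.

In this paper we construct cobordisms that respect stable complex
structures, and we allow the surface to have handles.

To state the results, fix a maximal torus $T$, a closed positive chamber
$\t_+$ and an invariant inner product identifying $\g$ with $\g^*$. Roots
are real, so that $\exp\xi$ acts on the root space $\C_\alpha$ by
$e^{2\pi i\alpha(\xi)}$. Let $\Dom\subset\g$ be the invariant open set
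which meets $\t$ in $\{\xi:|\alpha(\xi)|<1\text{ for all }\alpha\}$. For
$\mu\in\t\cap\Dom$ let $\Orb_\mu$ be the orbit of $\mu$, and let
$\Co_\mu=\exp\Orb_\mu$. Given $\mu_1,\dots,\mu_b\in\t\cap\Dom$ and
$g\in T$, the moduli space is
$$
\M_G=\Big\{(u,v,c)\in G^h\times G^h\times\prod_j\Co_{\mu_j}\ :\
\prod_i[u_i,v_i]\prod_jc_j=g\Big\}\Big/G_g .
$$
Every conjugacy class of $\U(n)$ is one of the $\Co_\mu$. For this group
we impose the usual condition excluding reducible connections:
\begin{itemize}
\item[$(*)$] if $0<r<n$, and $r$ eigenvalues (counted with multiplicity)
are chosen from each of $\exp\mu_1,\dots,\exp\mu_b,g^{-1}$, then their
product is not $1$.
\end{itemize}

Let $N$ be a symplectic Hamiltonian $G$-manifold with moment map $\Psi$,
and let $N_\xi=\Psi^{-1}(\xi)/G_\xi$ be a regular reduced space. The
$G_\xi$-modules
$$
E_\xi=\bigoplus_{\alpha(\xi)\in\Z_{>0}}\C_\alpha,\qquad
K_\xi=\bigoplus_{\alpha(\xi)>0}
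\big(\lceil\alpha(\xi)\rceil-1\big)\,\C_\alpha
$$
define vector bundles on $N_\xi$, denoted by the same letters. Let
$N_\xi^\sharp\subset N_\xi$ be the zero locus of a transverse section of
$E_\xi$, with the stable complex structure
\begin{equation}\label{sharp}
TN_\xi^\sharp\oplus E_\xi\oplus K_\xi\cong TN_\xi\oplus\ol{K}_\xi .
\end{equation}
Here $K_\xi\to\ol K_\xi$ is the identity of the underlying real bundle.
If $\exp\xi$ is a regular element then $E_\xi=0$, and $N_\xi^\sharp$ is
just $N_\xi$ with a twisted complex structure.

For $G=\U(n)$, each handle will be replaced by the signed union
$$
H=\coprod_{\emptyset\ne J\subset\{0,\dots,n\}}(-1)^{|J|-1}H_J .
$$
If $|J|=k+1$, a point of $H_J$ consists of two orthogonal decompositions
and a family of subspaces,
\begin{equation}\label{HJ}
\C^n=\bigoplus_{a=0}^kV_a=\bigoplus_{a=0}^kV'_a,\qquad
S_a\subset V_a\oplus V'_a,
\end{equation}
with $\dim V_a=\dim V_a'=\dim S_a=m_a\ge0$. For instance $H_J=\Gr(n,2n)$
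when $|J|=1$. In Section \ref{sec:cut} we give $H_J$ a symplectic form
depending on a small parameter $\eps$. It also carries the line bundle
\begin{equation}\label{Theta}
\Theta=\bigotimes_{a=1}^k\big(\det V'_a\otimes\det S_a^*\otimes
\det S_{a-1}\otimes\det V_{a-1}^*\big)^{m_a+\dots+m_k}.
\end{equation}
The main result is the following.

\begin{theorem}\label{Main}
Assume $(*)$ and let $\eps$ be sufficiently small. Put
$N=H^h\times\Orb_{\mu_1}\times\dots\times\Orb_{\mu_b}$, with the diagonal
action of $\U(n)$, and let $\xi$ run over the points of $\t_+$ with
$\exp\xi$ conjugate to $g$. There is a cobordism of stably complex
manifolds
$$
\M_{\U(n)}\sim\coprod_\xi N_\xi^\sharp .
$$
If $g$ and the $\Co_{\mu_j}$ lie in $\SU(n)$, there is a cobordism of
stably complex manifolds
$$
\M_{\SU(n)}\sim\coprod_\xi
\big(\text{zero locus of }\Theta_1\oplus\dots\oplus\Theta_h
\text{ in }N_\xi^\sharp\big),
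$$
where $\Theta_i$ comes from the $i$th copy of $H$. Only finitely many
terms are non-empty, and the $2$-forms on the ends extend to closed
$2$-forms on the cobordisms.
\end{theorem}

The holonomies may lie on the walls of the alcove. In particular, the
case $b=0$, $g=e^{2\pi id/n}$ with $d$ prime to $n$ covers the moduli
spaces of stable bundles of coprime rank and degree on a closed surface,
with or without fixed determinant.

Now let $G$ be simple and simply connected, with Weyl group $W$ and
fundamental alcove $\Alc$. As in \cite{MW1}, $\Waff^+$ denotes the set of
$w$ in the affine Weyl group with $w\Alc\subset\t_+$, and $\ell(w)$ is the
length. Let $X\cong(S^2)^{\dim T}$ be the toric manifold whose moment
polytope is the period parallelepiped of $T$ specified in Section
\ref{sec:general}, and put $\wt H=(G\times G)\times_{T\times T}X$.

\begin{theorem}\label{General}
Let $g=\exp\nu$, where $\nu\in\on{int}\Alc$ lies outside a certain closed
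set of measure zero, and put
$\Orb=\Orb_{\mu_1}\times\dots\times\Orb_{\mu_b}$.
\begin{enumerate}
\item[(a)] If $h=0$, there is a stably complex orbifold cobordism
$$\M_G\sim\coprod_{w\in\Waff^+}\Orb^\sharp_{w\nu}.$$
\item[(b)] For any $h$, there is an oriented orbifold $\wt\M_G$ with a map
of degree $|W|^h$ to $\M_G$, under which the Pontrjagin classes pull back
to those of $\wt\M_G$, and an oriented orbifold cobordism
$$
\wt\M_G\sim\coprod_{w\in\Waff^+}(-1)^{\ell(w)}
\big(\wt H^h\times\Orb\big)_{w\nu}.
$$
\end{enumerate}
In both cases the $2$-forms extend to a closed $2$-form on the cobordism.
The form on $\wt\M_G$ is the pull-back of the symplectic form.
\end{theorem}

Since $K_{w\nu}$ has rank $\ell(w)$, forgetting the complex structure in
(a) gives back the cobordism of \cite[Theorem 1.1]{MW1}.

One would like to have $\M_G$ itself in (b), for every $G$. For $\U(n)$
the underlying fact is that the commutator map $G\times G\to G$ is
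equivariantly cobordant to $\exp\circ\Psi:H\to G$ (Remark
\ref{EquivRem}). In the language of \cite{MW1}, the loop group space of
the one-holed torus is cobordant to an induced space. This fails in
general, even if orbifolds are allowed and the $2$-forms are ignored.

\begin{theorem}\label{Obstruction}
Let $G$ be the simply connected group of type $F_4$, $E_6$ or $E_8$. There
is no compact oriented $G$-orbifold $H$ with an equivariant map
$\Psi:H\to\g$ such that $\exp\circ\Psi$ is equivariantly oriented
cobordant, as a map to $G$, to the commutator map.
\end{theorem}

Theorem \ref{Obstruction} does not exclude a cobordism between the reduced
spaces alone. Outside type $A$ we leave that question open, as well as the
complex version of Theorem \ref{General}(b).

The intersection pairings on these moduli spaces are known from the work
of Jeffrey--Kirwan \cite{JK} and Teleman--Woodward \cite{TW}, so their
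Chern numbers can in principle be computed by other means. What is new
here is the geometric relation with additive quotients. The closest
earlier results on complex structures that we know are the canonical
bundles of \cite{MW4} and the twisted $\on{Spin}_c$-structures of
\cite{AM,LMS}; see also \cite{MW2} for the genus zero cobordism.

The proof has two steps. First we cut each handle by forbidding the
eigenvalues of one holonomy to lie in certain small arcs, and show that
the moduli space is cobordant to an alternating sum of its cuts. Then we
deform the product of exponentials to the exponential of the sum, and
follow the complex structure by a spectral flow computation. The
deformation is a finite-dimensional form of the argument of \cite{MW1},
written in the language of \cite{AMM}.

The first step also draws on earlier ideas. Cobordisms between a space and
its symplectic cuts go back to Ginzburg--Guillemin--Karshon \cite{GGK},
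and cutting the alcove was used in \cite{MW3}. Our cuts are non-abelian
cuts of the kind studied in \cite{We,MT}. The covering of $\U(n)$ by
omitted eigenvalues is familiar from gerbes \cite{MS}. In algebraic
geometry, $\Gr(n,2n)$ appears in Bhosle's generalized parabolic bundles
\cite{Bh}, and degenerations to nodal curves were applied to Chern classes
by Gieseker \cite{Gi} and Kiem--Li \cite{KL}.

Section 2 fixes conventions. In Section 3 we cut the handle, and in
Section 4 we prove Theorems \ref{Main} and \ref{General}. Section 5 treats
mixed Chern numbers. The computation of the complex structure, which is
the main technical ingredient, is postponed to Section 6. Theorem
\ref{Obstruction} is proved in Section 7.

\section{Preliminaries}

\subsection{Group-valued moment maps}

Let $\theta,\ol\theta$ be the left and right Maurer--Cartan forms, let
$d_G=d-\iota(\zeta_M)$ be the equivariant differential, and put
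$\chi_G(\zeta)=\frac1{12}(\theta,[\theta,\theta])
+\frac12(\theta+\ol\theta,\zeta)$.
A \emph{Hamiltonian} $G$-manifold $(N,\om,\Psi)$ satisfies
$d_G(\om+\Psi)=0$; it need not be symplectic. A \emph{weak q-Hamiltonian}
$G$-manifold $(M,\om,\Phi)$ has an invariant $2$-form and an equivariant
map $\Phi:M\to G$ with $d_G\om=-\Phi^*\chi_G$. In particular
\begin{equation}\label{orbit}
\om(\zeta_M,\zeta'_M)=\tfrac12\big((\Ad_\Phi-\Ad_\Phi^{-1})\zeta,\zeta'\big).
\end{equation}
It is \emph{q-Hamiltonian} if moreover
$\ker\om=\{\zeta_M:\Ad_\Phi\zeta=-\zeta\}$ at every point. Thus $\om$ is
non-degenerate wherever $\Phi$ is central. We use the following facts from
\cite[Sections 3--6 and 9]{AMM}.

\smallskip
(a) \emph{Fusion.} Two $G$-factors with moment maps $\Phi_1,\Phi_2$ can be
replaced by the diagonal action, with moment map $\Phi_1\Phi_2$, on adding
$\frac12(\Phi_1^*\theta,\Phi_2^*\ol\theta)$ to the form. This operation is
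associative and preserves both of the above notions.

(b) \emph{Exponentials.} There is an invariant $2$-form $\varpi$ on $\g$,
vanishing on $\t$, such that $\exp N=(N,\om+\Psi^*\varpi,\exp\Psi)$ is
weak q-Hamiltonian for every Hamiltonian $N$. It is q-Hamiltonian if $N$
is symplectic and $\Psi(N)\subset\Dom$. For example
$\exp\Orb_\mu=\Co_\mu$.

(c) \emph{The double.} $D=D(G)=G\times G$ is a q-Hamiltonian
$G\times G$-manifold, with action
$(u,v)\mapsto(g_1ug_2^{-1},\Ad_{g_2}v)$, moment map $(\Ad_uv,v^{-1})$ and
form
$$
\om_D=\tfrac12(\Ad_vu^*\theta,u^*\theta)
+\tfrac12(u^*\theta,v^*\theta+v^*\ol\theta).
$$

(d) \emph{Reduction.} At a regular value $g$ the stabilizers are finite,
and $\om$ descends to a closed form on $M_g=\Phi^{-1}(g)/G_g$. In the
q-Hamiltonian case this form is symplectic, and the image of
$(\Phi^*\theta)_x$ is $\g_x^\perp$ for all $x$. The symplectic space
$\M_G$ is the reduction at $g$ of the fusion of $h$ doubles and the
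classes $\Co_{\mu_j}$.

\smallskip
For simply connected $G$, q-Hamiltonian manifolds have canonical
orientations \cite[Section 3]{AMW}. These are multiplicative, are
unchanged by fusion, and agree with the symplectic orientations on
exponentials and on reduced spaces.

Combining (a) and (b), put $\Pi_m(\zeta)=\exp\zeta_1\cdots\exp\zeta_m$ and
$$
\varpi_m=\sum_i\zeta_i^*\varpi
+\tfrac12\sum_i\big(\Pi_{i-1}^*\theta,(\exp\zeta_i)^*\ol\theta\big)
\in\Omega^2(\g^m).
$$
The identities behind (a) and (b) give, for the diagonal action,
\begin{equation}\label{varpi}
d_G\Big(\varpi_m-\sum_i\zeta_i\Big)=-\Pi_m^*\chi_G .
\end{equation}
For a Hamiltonian $G^m$-manifold $N$ with moment map
$(\Psi_1,\dots,\Psi_m)$ we write
$$
F(N)=\big(N,\ \om_N+(\Psi_1,\dots,\Psi_m)^*\varpi_m,\
\exp\Psi_1\cdots\exp\Psi_m\big)
$$
for the fusion of its exponential.

\subsection{Cobordism}

A stable complex structure on an orbifold $X$ is a real isomorphism
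$TX\oplus\R^j\oplus A\cong B$, where $A$ and $B$ are complex vector
bundles. It is taken up to homotopy and up to adding the same complex
bundle to both sides. On a compact manifold $A$ has a complement, so this
is the usual notion. Composing with a reflection of $\R^j$ gives $-X$.
Symplectic bundles carry compatible complex structures, with
$\om(v,Jv)>0$. Thus
$T_\xi\Orb_\xi=\bigoplus_{\alpha(\xi)>0}\C_\alpha$.

As in \cite{GGK}, cobordisms of reduced spaces always include a closed
$2$-form. If a complex vector bundle extends over a manifold cobordism,
then transverse sections over the ends extend to a transverse section, so
their zero loci are cobordant. The centre of $G$ acts trivially on
everything that we reduce, and quotients are formed with $G/Z(G)$.

\begin{lemma}\label{Rep}
Let $L$ be a compact connected Lie group. Let $A,B$ be complex $L$-modules
in which the identity component of $Z(L)$ fixes no non-zero vector. Up to
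homotopy and stabilization, a real $L$-isomorphism $A\to B$ depends only on
the virtual module $B-A$.
\end{lemma}

\begin{proof}
All real irreducible constituents are of complex type. Hence the group of
real $L$-automorphisms is a product of complex general linear groups, and
any two real isomorphisms $A\to B$ are homotopic. If $B-A=B'-A'$, apply
this to $A\oplus B'\cong A'\oplus B$ and $B\oplus B'$.
\end{proof}

\section{Cutting the double}

\subsection{An inclusion--exclusion principle}

The following construction is a variant of the reflection trick of Davis
\cite{Da}, with chambers that agree only near their common walls.

\begin{lemma}\label{Cube}
Let $X_J$, $J\subset\{0,\dots,n\}$, be closed manifolds, each with smooth
functions $f_0,\dots,f_n\ge0$ having no common zero. For $i\notin J$,
suppose that the subsets $\{f_i>0\}$ of $X_J$ and $X_{J\cup\{i\}}$ are
identified by diffeomorphisms $\phi_i$, which preserve all the $f_j$ and
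commute with each other. Then $\coprod_JX_J$ bounds a compact manifold
$Y$. Group actions, forms, maps and vector bundles on the $X_J$ extend over
$Y$ if they are compatible with the $f_i$ and $\phi_i$. If the $X_J$ and
$\phi_i$ are symplectic, then $Y$ is a stably complex cobordism
$$
X_\emptyset\sim\coprod_{J\ne\emptyset}(-1)^{|J|-1}X_J .
$$
The same holds with orientations in place of symplectic forms.
\end{lemma}

\begin{proof}
Put $\sigma_i(J)=-1$ for $i\in J$, and $\sigma_i(J)=1$ otherwise. Let
$$
\mathcal X_J=\{(x,s)\in X_J\times\R^{n+1}:
\text{ for each }i,\ f_i(x)>0\text{ or }\sigma_i(J)s_i>0\}.
$$
Using the $\phi_i$, glue $\mathcal X_J$ to $\mathcal X_{J'}$ along the set
where $f_i>0$ for all $i\in J\triangle J'$. The resulting manifold
$\mathcal X$ is Hausdorff. Indeed, suppose a sequence in the overlap
converges in both charts, and $f_i\to0$ for some $i\in J\triangle J'$.
Then the limit of $s_i$ is both positive and negative, which is absurd.
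The bundles $TX_J$ glue to a bundle $\mathcal T$ with
$T\mathcal X=\mathcal T\oplus\R^{n+1}$, and all other compatible data glue
likewise.

By Sard's theorem we can choose $c_i>0$ so that the equations
$$
s_i^2+\tau f_i(x)=c_i\qquad(0\le i\le n)
$$
cut out a submanifold $Y\subset\mathcal X\times[0,\infty)$ transversally,
where $\tau$ is the last coordinate. Every point of $Y$ lies in a chart
$J$ with $\sigma_i(J)s_i\ge0$ for all $i$. Conversely, every solution in
$X_J\times\R^{n+1}\times[0,\infty)$ with these signs lies in that chart,
since $s_i=0$ forces $f_i>0$. These sets of solutions are compact, because
$\max_if_i$ is bounded away from zero. Hence $Y$ is compact.

The boundary $\tau=0$ is the union of the copies
$\{s_i=\sigma_i(J)\sqrt{c_i}\}$ of the $X_J$. The equations give
$TY\oplus\R^{n+1}\cong\mathcal T\oplus\R^{n+2}$. Over $X_J$ this differs
from the obvious isomorphism by the matrix $\on{diag}(2s_i)$, which has
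$|J|$ negative entries.
\end{proof}

\subsection{The cuts for $\U(n)$}\label{sec:cut}

Let $G=\U(n)$. We identify $\g$ with the Hermitian matrices, so that
$\exp\eta=e^{2\pi i\eta}$ and $(\eta,\zeta)=\tr(\eta\zeta)$. Choose
$$0<t_0<t_0'<\dots<t_n<t_n'<\eps<1,$$
and call the open arcs $\gamma_j=\exp(t_j,t_j')\subset S^1$ the
\emph{gaps}. Let $J$ have $k+1\ge1$ elements, the least being $j_0$. The
complement of the gaps $\gamma_j$, $j\in J$, lifts to disjoint intervals
$$
I_0>I_1>\dots>I_k,\qquad I_a=[p_a,p_a+l_a]\subset[t'_{j_0},1+t_{j_0}].
$$

At a point \eqref{HJ} of $H_J$, let $P^a=(P^a_{ij})_{i,j=1,2}$ be the
orthogonal projector of $\C^n\oplus\C^n$ onto $S_a$. Each Grassmannian,
viewed as an orbit of projectors, has its Kirillov--Kostant--Souriau form.
With the evident notation for the pull-backs of these forms, put
$$
\om=\sum_a\big(p_a\,\om_{V_a}+l_a\,\om_{S_a}-(p_a+l_a)\,\om_{V'_a}\big).
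$$
Then $H_J$ is a Hamiltonian $G\times G$-manifold, with moment map
$$
\Psi_1=\sum_a(p_a1_{V_a}+l_aP^a_{11}),\qquad
\Psi_2=\sum_a\big(l_aP^a_{22}-(p_a+l_a)1_{V'_a}\big).
$$

\begin{lemma}\label{Cuts}
The manifold $H_J$ is symplectic, and $\Psi_1,\Psi_2$ take values in
$\Dom$. The q-Hamiltonian $G\times G$-manifolds $D_\emptyset=D$ and
$D_J=\exp H_J$ satisfy the hypotheses of Lemma \ref{Cube}, with invariant
functions $f_i$ and with q-Hamiltonian isomorphisms $\phi_i$.
\end{lemma}

\begin{proof}
The spectra of $\Psi_1$ on $V_a$ and of $-\Psi_2$ on $V'_a$ lie in $I_a$.
So both maps take values in $\Dom$. The form is non-degenerate along the
fibres $\prod_a\Gr(m_a,2m_a)$ obtained by fixing the $V_a$ and $V'_a$. A
complement to such a fibre is spanned by the generating vectors of the
off-diagonal blocks. By the moment map condition this complement is
orthogonal to the fibre, and it is symplectic because the $I_a$ are
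disjoint.

Let $\hat D_J\subset D$ be the closed set where $v$ has no eigenvalue in
$\gamma_j$ for $j\in J$. There we can write $v=\exp\eta$ with the spectrum
of $\eta$ in $\bigcup I_a$. Let $V'_a$ be the spectral subspace of $\eta$
for $I_a$, let $x_a=(\eta-p_a)/l_a$ on $V_a'$, and put
\begin{equation}\label{param}
V_a=uV'_a,\qquad
S_a=\big\{(u\sqrt{x_a}\,y,\sqrt{1-x_a}\,y):y\in V'_a\big\}.
\end{equation}
This defines an equivariant map $\hat D_J\to H_J$, along which
$$
\Psi_1=u\eta u^{-1},\qquad\Psi_2=-\eta,\qquad
P^a_{12}=u\sqrt{x_a(1-x_a)}.
$$
It is surjective by the singular value decomposition. Its fibres are given
by $u\mapsto u\kappa$ with $\kappa\in\prod_e\U(\ker(v-e))$, where $e$ runs
over the endpoints of the gaps $\gamma_j$, $j\in J$.

On the interior of $\hat D_J$ the map is a diffeomorphism onto a dense open
set, and it identifies $\om_D$ with the form of $D_J$. To see this, note
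that both forms are invariant and have the same moment map. Both vanish on
$\{1\}\times T$, where the projectors are real. At a regular point of
$\{1\}\times T$, this submanifold and the orbit span the tangent space. So
the forms agree on a dense set. The same argument identifies the form of
$H_J$ with that of $T^*G$, in the coordinates $(u,\eta)$.

To compare smooth structures, consider the matrices
\begin{equation}\label{matrices}
v=\exp(-\Psi_2),\qquad v'=\exp\Psi_1=uvu^{-1},\qquad
z=\sum_aP^a_{12}=u\rho_J(v),
\end{equation}
where $\rho_J(\exp t)=l_a^{-1}\sqrt{(t-p_a)(p_a+l_a-t)}$ for $t\in I_a$.
For $J=\emptyset$ put $v'=uvu^{-1}$, $z=u$ and $\rho_\emptyset=1$. The
triple $(v,v',z)$ is an embedding of $D_J$, since the $V_a$, $V'_a$ and
$P^a$ are recovered from it by smooth functional calculus.

Choose a smooth function $\varphi_i\ge0$ on $S^1$ with zero set
$\ol\gamma_i$, and let $f_i=\det\varphi_i(v)$. As $v$ has $n$ eigenvalues
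and there are $n+1$ gaps, the $f_i$ have no common zero. For $i\notin J$,
the sets $\{f_i>0\}$ in $D_J$ and $D_{J\cup\{i\}}$ are the same quotient of
the same subset of $D$. Let $\phi_i$ be this identification. In the
coordinates \eqref{matrices} it is $z\mapsto z\rho(v)$, where
$\rho=\rho_{J\cup\{i\}}/\rho_J$ extends to a smooth positive function on
$S^1\setminus\ol\gamma_i$. Hence $\phi_i$ is a diffeomorphism. It preserves
the forms, since it does so on a dense set. The $\phi_i$ commute because
all of them are induced by the identity of $D$.
\end{proof}

\subsection{The determinant line bundle}

Write $(\det u,\det v)=(e^{2\pi ix},e^{2\pi iy})$, and let
$\Theta_\emptyset\to D$ be the pull-back of the line bundle of degree one
on the torus with orientation $dx\wedge dy$. Concretely, it is the set of
$(u,v,y,w)$, $w\in\C$, modulo $(y,w)\sim(y+1,(\det u)^{-1}w)$. It is
equivariant for conjugation.

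\begin{lemma}\label{Line}
The bundle $\Theta_\emptyset$ and the bundles \eqref{Theta} on the $D_J$
are compatible with the $\phi_i$, as topological line bundles equivariant
for conjugation.
\end{lemma}

\begin{proof}
For $j\in J$, let $y_j$ be the trace of the logarithm of $v$ with spectrum
in $[t_j',1+t_j]$. Setting $y=y_j$ trivializes $\Theta_\emptyset$ over
$\hat D_J$. If $e$ is an endpoint of $\gamma_j$, lift $u\mapsto u\kappa$,
$\kappa\in\U(\ker(v-e))$, so that it acts trivially in this
trivialization. This rule does not depend on $J$. Hence the quotients of
$\Theta_\emptyset|_{\hat D_J}$ by these lifts are compatible with the
$\phi_i$, and it remains to identify them with \eqref{Theta}.

Use the trivialization $y=y_{j_0}$. If $\gamma_j$ lies between $I_a$ and
$I_{a-1}$, then $y_j-y_{j_0}=r_a:=m_a+\dots+m_k$. So at the upper endpoint
of $I_a$ and at the lower endpoint of $I_{a-1}$, $\kappa$ multiplies $w$ by
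$(\det\kappa)^{r_a}$. At the endpoints of $\gamma_{j_0}$ it acts trivially.

On the other hand, \eqref{param} identifies $S_a$ with $V_a'$ and with
$V_a$. This trivializes the pull-backs to $\hat D_J$ of
$$
\det V'_a\otimes\det S_a^*\qquad\text{and}\qquad
\det S_a\otimes\det V_a^* .
$$
The fibre coordinate of the first bundle is multiplied by $\det\kappa$ at
the upper endpoint of $I_a$, and that of the second by $\det\kappa$ at the
lower endpoint of $I_a$. They are unchanged at all other endpoints. This
gives \eqref{Theta}.
\end{proof}

\subsection{Other groups}\label{sec:general}

Let $G$ be simple and simply connected, with the basic inner product. If
$Y$ is a weak q-Hamiltonian $T$-manifold, then $G\times_TY$ has a unique
weak q-Hamiltonian structure restricting to the given one on $Y$.
Uniqueness holds because $TY$ and the orbit directions span. For existence,
pull back $\om_D+\om_Y$ along $(u,y)\mapsto((u,\Phi(y)),y)$. The result is
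$T$-basic, since the moment maps $\Phi^{-1}$ and $\Phi$ cancel. Hamiltonian
manifolds are induced in the same way, using $T^*G$. By uniqueness,
induction commutes with taking exponentials.

Put $\wt D=(G\times G)\times_{T\times T}D(T)$. The natural map
$\pi:\wt D\to D$ preserves the forms and the moment maps. Identifying
$\wt D$ with $G\times(G/T\times T)$, it is the product of the identity and
the Weyl map $G/T\times T\to G$. We orient $\wt D$ so that $\pi$ has degree
$+|W|$. Since $T(G/T\times T)$ is equivariantly the trivial bundle with
fibre $\g$, there is an equivariant isomorphism $T\wt D\cong\pi^*TD$.

The inner product is integral on $\Lambda=\ker\exp|_\t$. By the theory of
elementary divisors, $\Lambda$ has bases $\lambda'_i$ and $\lambda_i$ with
$(\lambda'_i,\lambda_j)=d_i\delta_{ij}$, $d_i>0$. In the coordinates
$u=\exp\sum x_i\lambda'_i$ and $v=\exp\sum y_i\lambda_i$, the double $D(T)$
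is the product of the tori $(\R^2/\Z^2,d_i\,dx_i\wedge dy_i)$. Let $X$ be
the product of the spheres $(S^2,d_i\,dx_i\wedge dy_i)$, where $x_i$ is the
longitude and $y_i\in[0,1]$ the height. Its $T$-moment map is
$\sum y_i\lambda_i$. We let $T\times T$ act on $X$ through $t_1t_2^{-1}$.
This defines the Hamiltonian $G\times G$-manifold $\wt H$, which we orient
by the symplectic orientations of $X$ and of
$\Orb_\nu\times\Orb_{-\nu}$, $\nu\in\on{int}\t_+$.

\begin{lemma}\label{Abelian}
$\wt D$ and $\exp\wt H$ are connected by a chain of oriented weak
q-Hamiltonian cobordisms.
\end{lemma}

\begin{proof}
Let the circle, with angle $x$, act on a solid torus by rotation about the
core. Remove a small invariant ball centred on the core. The orbit space is
an annulus, whose inner boundary consists of the image of the sphere and
the remaining arc of the core. Choose an invariant $\R/\Z$-valued function
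$y$ which is the usual coordinate on the boundary torus, the height on the
sphere, and zero on the core. The form $dx\wedge dy$ extends smoothly over
the core, since $y$ vanishes there to second order. It is closed and has
moment map $y$. This is a cobordism from the torus to the sphere. Apply it
to one factor of $D(T)$ at a time, and induce.
\end{proof}

\section{Construction of the cobordism}

\subsection{Fusion and exponentials}

Let $N$ be a compact Hamiltonian $G^m$-manifold, and let $\Psi=\sum\Psi_i$
be the moment map of the diagonal action. On $N\times[0,1]$, with
coordinate $s$ on the second factor, put
\begin{equation}\label{homotopy}
\begin{gathered}
\Xi=\big((1-s)\Psi_1,\dots,(1-s)\Psi_m,s\Psi\big),\\
\om=\om_N+\Xi^*\varpi_{m+1},\qquad\Phi=\Pi_{m+1}\circ\Xi .
\end{gathered}
\end{equation}

\begin{proposition}\label{Homotopy}
The data \eqref{homotopy} define a weak q-Hamiltonian cobordism from $F(N)$
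to $(N,\om_N+\Psi^*\varpi,\exp\Psi)$.
\end{proposition}

\begin{proof}
The components of $\Xi$ add up to $\Psi$. So \eqref{varpi} and
$d_G(\om_N+\Psi)=0$ give $d_G\om=-\Phi^*\chi_G$. The ends are read off from
the formula for $\varpi_{m+1}$.
\end{proof}

\begin{remark}\label{EquivRem}
For $G=\U(n)$, orient $D$ by the local diffeomorphism
$T^*G\supset G\times\Dom\to D$, and $D_J$ by the symplectic form of $H_J$.
The $\phi_i$ preserve these orientations. Lemmas \ref{Cube} and \ref{Cuts},
followed by fusion and Proposition \ref{Homotopy}, give an oriented
equivariant cobordism from the commutator map to $\exp\circ\Psi:H\to G$.
\end{remark}

The next theorem describes what Proposition \ref{Homotopy} does to complex
structures. It is proved in Section \ref{sec:flow}.

\begin{theorem}\label{Linear}
Let $G$ be simply connected. Suppose that $N$ is symplectic, that
$\Psi_i(N)\subset\Dom$ for all $i$, and that $Z(G)$ acts trivially under
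the diagonal action. Let $g=c\exp\nu$ with $c\in Z(G)$ and
$\nu\in\t\cap\Dom$. Assume one of the following:
\begin{enumerate}
\item[(i)] $g$ is a regular element of $G$, and a regular value of the map
$\Phi$ in \eqref{homotopy} and of its restriction to the boundary;
\item[(ii)] every point of $\Phi^{-1}(g)\subset N\times[0,1]$ has
stabilizer $Z(G)$.
\end{enumerate}
Then there is a stably complex orbifold cobordism
$$
F(N)_g\sim\coprod_\xi N_\xi^\sharp ,
$$
where $\xi\in\t_+$ and $\exp\xi$ is conjugate to $g$. In case {\rm(ii)} it
is a manifold. The bundles induced on the ends by any $G/Z(G)$-equivariant
vector bundle on $N$ extend over it.
\end{theorem}

\subsection{The unitary groups}

Let $G=\U(n)$. The products in $(*)$ have the form $e^{2\pi it}$, with $t$
at distance at least some $\delta>0$ from $\Z$. We take $hn\eps<\delta$. For
$\mathbf J=(J_1,\dots,J_h)$ let $F_{\mathbf J}$ be the fusion of
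$D_{J_1},\dots,D_{J_h}$ and the classes $\Co_{\mu_j}$. If no $J_i$ is empty,
then $F_{\mathbf J}=F(N_{\mathbf J})$, where
$N_{\mathbf J}=\prod H_{J_i}\times\prod\Orb_{\mu_j}$.

\begin{lemma}\label{Free}
Points of $F_{\mathbf J}$ with moment image $g$ are fixed only by scalars.
If no $J_i$ is empty, the same holds on $N_{\mathbf J}\times[0,1]$ for the
moment map \eqref{homotopy}.
\end{lemma}

\begin{proof}
Suppose that a non-scalar element fixes such a point, and let $V$ be one of
its eigenspaces. Then $V$ and $V^\perp$ are preserved by $g$, by the $c_j$,
and by the matrices \eqref{matrices} of each handle. We have
$$zv=v'z,\qquad z^*z=\rho_J(v)^2,\qquad zz^*=\rho_J(v')^2.$$
So $v|_V$ and $v'|_V$ have the same eigenvalues with the same
multiplicities, apart from endpoints of gaps. Therefore
$\det(v'v^{-1}|_V)=e^{2\pi it}$ with $|t|\le n\eps$. Taking determinants on
$V$ in $\prod v'_iv_i^{-1}\prod c_j=g$ contradicts the choice of $\eps$.
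The same argument applies on $N_{\mathbf J}\times[0,1]$, because
$\det(\Phi|_V)=e^{2\pi i\tr(\Psi|_V)}$ does not depend on $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Put $\tau=\frac1n\sum_j\tr\mu_j$. We may assume that
$g'=e^{-2\pi i\tau}g$ lies in $\SU(n)$, since otherwise both sides are
empty. Scalars act trivially on $F_{\mathbf J}$, and after multiplying the
moment map by $e^{-2\pi i\tau}$ it is a q-Hamiltonian $\SU(n)$-manifold. By
Lemma \ref{Free}, the reduced space $\M_{\mathbf J}=(F_{\mathbf J})_g$ is a
compact symplectic manifold.

The functions $f_i$ and the maps $\phi_i$ of each handle descend to the
$\M_{\mathbf J}$, and the $\phi_i$ become symplectomorphisms. Applying
Lemma \ref{Cube} to one handle after another gives
\begin{equation}\label{step1}
\M_{\U(n)}\sim\coprod_{J_1,\dots,J_h\neq\emptyset}
\Big(\prod_i(-1)^{|J_i|-1}\Big)\,\M_{\mathbf J}.
\end{equation}

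Now restrict the action on $N_{\mathbf J}$ to $\SU(n)^m$, $m=2h+b$. This
replaces each $\Psi_i$ by its traceless part, and multiplies the map $\Phi$
of \eqref{homotopy} by $e^{-2\pi i\tau}$. It changes the form of
$F(N_{\mathbf J})$ by a multiple of
$\sum_{i<j}d\tr\Psi_i\wedge d\tr\Psi_j$. This sum vanishes, because the two
traces belonging to a handle are opposite and the others are constant. We
can write $g'=c\exp\nu$ as in Theorem \ref{Linear}, by taking for $\nu$ the
traceless part of a logarithm in $\Dom$. Hypothesis (ii) holds by Lemma
\ref{Free}. Hence
\begin{equation}\label{step2}
\M_{\mathbf J}\sim\coprod_\xi(N_{\mathbf J})^\sharp_\xi ,
\end{equation}
where the index sets for $\U(n)$ and $\SU(n)$ correspond under
$\xi\mapsto\xi-\tau$. Finitely many terms are non-empty, since
$N_{\mathbf J}$ is compact. This proves the first assertion.

For the second, consider the map
$(\det u_i,\det v_i)_i:\M_{\U(n)}\to\U(1)^{2h}$. Its fibre over the identity
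is $\M_{\SU(n)}$. Multiplying the $u_i$ and $v_i$ by scalars gives a
symplectic complement to the tangent bundle of this fibre. On the
complement, the form is $\frac1n\sum dx_i\wedge dy_i$. The bundle of degree
one on a torus has a section with a single, positive, transverse zero at
the identity. Hence $\M_{\SU(n)}$, with its symplectic form and stable
complex structure, is the zero locus of a transverse section of the sum of
the $h$ bundles $\Theta_\emptyset$. These bundles extend over \eqref{step1}
by Lemma \ref{Line}, and over \eqref{step2} by Theorem \ref{Linear}. Take
zero loci.
\end{proof}

\subsection{Simply connected groups}

\begin{proof}[Proof of Theorem \ref{General}]
The critical values of an equivariant map from a compact manifold to $G$
form a closed invariant set of measure zero. So for $\nu$ outside a closed
null set, $g$ is a regular value for each of the finitely many moment maps
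used below, and for their restrictions to boundaries.

Part (a) is Theorem \ref{Linear}(i) for $N=\Orb$. Indeed, the dominant
$\xi$ with $\exp\xi$ conjugate to $g$ are the points $w\nu$,
$w\in\Waff^+$.

For (b), let $F$ be the fusion of $h$ copies of $D$ with the
$\Co_{\mu_j}$. Define $\wt F$ in the same way using $\wt D$, and put
$\wt\M_G=\wt F_g$. The map $\pi:\wt F\to F$ has degree $|W|^h$, and $g$ is
a regular value on both spaces. So the induced map $\wt\M_G\to\M_G$ has the
same degree. It preserves the $2$-forms. From $T\wt F\cong\pi^*TF$ we get
$$
T\wt\M_G\oplus\g\oplus\t\cong\pi^*T\M_G\oplus\g\oplus\t,
$$
so it also preserves Pontrjagin classes.

By Lemma \ref{Abelian} and Proposition \ref{Homotopy}, $\wt F$ is connected
by oriented weak q-Hamiltonian cobordisms to $\exp N$, where
$N=\wt H^h\times\Orb$ has the diagonal action. Reduce these cobordisms at
$g$. We have
$$(\exp N)_g=\coprod_{\lambda\in\Lambda}\Psi^{-1}(\nu+\lambda)/T.$$
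Each $\nu+\lambda$ equals $w_1^{-1}w\nu$ for unique $w_1\in W$ and
$w\in\Waff^+$, and this sets up a bijection between $\Lambda$ and
$\Waff^+$. The orientation of $(\exp N)_g$ is defined by orienting the
orbit directions $\g/\t$ as $T_\nu\Orb_\nu$. That of $N_{\nu+\lambda}$ uses
$T_{\nu+\lambda}\Orb_{\nu+\lambda}$ instead. They differ by
$\det w_1=(-1)^{\ell(w)}$.
\end{proof}

\section{Applications}

\subsection{Mixed Chern numbers}

Theorem \ref{Main} and Stokes' theorem give the following formula.

\begin{corollary}\label{Chern}
For any polynomial $P$ in the Chern classes, the integral
$\int_{\M_{\U(n)}}P(T\M_{\U(n)})\,e^\om$ equals
$$
\sum_\xi(-1)^{\on{rk}K_\xi}\int_{N_\xi}c_{\on{top}}(E_\xi)\,
P\big(TN_\xi-E_\xi+\ol K_\xi-K_\xi\big)\,e^{\om_\xi}.
$$
For $\SU(n)$, replace $E_\xi$ by
$E_\xi\oplus\Theta_1\oplus\dots\oplus\Theta_h$.
\end{corollary}

The parameter $\eps$ can be removed. Let $H_{\mathbf m}$ be the manifold
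\eqref{HJ} with given dimensions $\mathbf m=(m_0,\dots,m_k)$.

\begin{proposition}\label{Limit}
The integrals in Corollary \ref{Chern} are polynomials in the endpoints of
the intervals $I_a$. If they are evaluated at $I_0=[0,1]$ and
$I_1=\dots=I_k=\{0\}$, then $H$ may be replaced by
$$
\coprod_{\substack{m_0\ge0,\ m_1,\dots,m_k>0\\ m_0+\dots+m_k=n}}
(-1)^kH_{\mathbf m}.
$$
\end{proposition}

\begin{proof}
The possible endpoints form a convex set. By Lemma \ref{Free}, no level
$\xi$ becomes singular as they vary in this set. The Duistermaat--Heckman
theorem gives polynomiality, and we may let $\eps\to0$. If $m_a=0$ for some
$a\ge1$, omitting $I_a$ changes neither the Hamiltonian manifold nor the
bundle \eqref{Theta}. So $H_{\mathbf m}$, with $m_1,\dots,m_k>0$, occurs
with total coefficient $\sum_{j\geq1}(-1)^{j-1}\binom{n+1}{j}\binom{j-1}{k}$.
This is the coefficient of $t^k$ in $(1-(-t)^{n+1})/(1+t)$, which is
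$(-1)^k$.
\end{proof}

\subsection{Rank two}

The following check is not used elsewhere.

\begin{example}
Let $n=2$, $b=0$, $g=-1$ and $h=2$. Then $\xi=(y,-y)$ with
$y\in\{\frac12,\frac32\}$, $E_\xi=\C_\alpha$, and $K_\xi$ has even rank.
In the limit of Proposition \ref{Limit}, only $\Gr(2,4)$ contributes to the
volume. Localization for the circle $T/Z(G)$ gives its equivariant volume
as $(e^x+e^{-x}-2)x^{-4}-x^{-2}$. So the circle reduction of $\Gr(2,4)^2$
at $y>0$ has volume
$$
V(y)=\frac{(2-y)_+^7}{7!}-4\,\frac{(1-y)_+^7}{7!}-2\,\frac{(1-y)_+^5}{5!}.
$$
Passing to $N_\xi$, and then to $N_\xi^\sharp$, inserts the Euler class of
$\C_\alpha$ twice. Therefore
$$
\on{Vol}\M_{\U(2)}=V''(\tfrac12)+V''(\tfrac32)
=\tfrac{79}{3840}+\tfrac1{3840}=\tfrac1{48}.
$$
Classically, $\M_{\SU(2)}$ is an intersection of two quadrics in
$\C P^5$, of volume $\frac1{12}$. The product of $\M_{\SU(2)}$ with a torus
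of volume $4$ is a $16$-fold cover of $\M_{\U(2)}$, which again gives
$\frac1{48}$.
\end{example}

\section{A spectral flow formula}\label{sec:flow}

In this section we prove Theorem \ref{Linear}. The idea is to attach a
symplectic vector space to each closed geodesic polygon in $G$. This space
measures the difference between the complex structures of $N$ and of
$F(N)$.

\subsection{Polygons}

Write points of $T^*G=G\times\g$ as $(a,\psi)$, where $\psi$ is the moment
map for left translations. Let $Q=G\times\Dom$, a symplectic Hamiltonian
$G$-manifold. For $\zeta\in\Dom^k$, let $\Omega_\zeta$ be the value of the
$2$-form of $F(Q^k)$ at the point $((e,\zeta_j))_j$. It is a skew form on
$\V=(\g\oplus\g)^k$. Right translations preserve the form of $F(Q^k)$, so
$\zeta\mapsto\Omega_\zeta$ is equivariant for the adjoint actions. Since
$F(Q^k)$ is q-Hamiltonian, $\Omega_\zeta$ is non-degenerate unless
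$\Ad\Pi_k(\zeta)$ has the eigenvalue $-1$.

\begin{lemma}\label{Flow}
Let $\zeta\in(\t\cap\Dom)^k$ and $\lambda=\sum\zeta_j$, and suppose that
$\exp\lambda$ is central. As virtual complex $T$-modules,
$$
(\V,\Omega_\zeta)-(\V,\Omega_0)=-\sum_\alpha\alpha(\lambda)\,\C_\alpha ,
$$
where the sum is over all roots.
\end{lemma}

\begin{proof}
Consider $\Omega_{t\zeta}$ for $0\le t\le1$. The moment map at the
corresponding point is $\exp t\lambda$. The real isotypic components of
$\V$ under $T$ are mutually orthogonal for $\Omega_{t\zeta}$. The form can
degenerate only on components belonging to a pair $\pm\alpha$ with
$\alpha(\lambda)\neq0$, say $\alpha(\lambda)>0$. Give such a component the
complex structure $J$ for which $T$ has weight $\alpha$. If the Hermitian
form $q_t(v)=\Omega_{t\zeta}(v,Jv)$ has signature $(p,p')$, the compatible
complex structure yields the module $p\,\C_\alpha+p'\,\C_{-\alpha}$.

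The form $q_t$ is degenerate exactly when
$t\alpha(\lambda)\in\frac12+\Z$. Its kernel is then the complex line of
generating vectors $v_\eta(t)$, with $\eta$ in the real root plane. By
\eqref{orbit},
$$
q_t(v_\eta(t))=\sin(2\pi t\alpha(\lambda))\,|\eta|^2\qquad\text{for all }t.
$$
At a degenerate time the derivative of the right side is negative. As
$v_\eta(t)$ then lies in the kernel, this derivative equals
$\dot q_t(v_\eta(t))$. So one simple eigenvalue passes from positive to
negative. There are $\alpha(\lambda)$ such times, and together they
contribute $\alpha(\lambda)(\C_{-\alpha}-\C_\alpha)$.
\end{proof}

\subsection{The cobordism and its $2$-form}

Put $N'=N\times\Orb_{-\nu}$, and let $\Psi_{m+1}$ be the projection to the
second factor. Fusing \eqref{homotopy} with $\Co_{-\nu}$ makes
$N'\times[0,1]$ weak q-Hamiltonian, with form $\om'$ and moment map
$\Phi'=\Phi\exp\Psi_{m+1}$. Since $G_g=G_\nu$, the level set
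$Z=(\Phi')^{-1}(c)$ is $G\times_{G_g}\Phi^{-1}(g)$. Under either hypothesis
its stabilizers are finite.

At $s=0$ the space is q-Hamiltonian. So $c$ is a regular value there, and
the quotient is $F(N)_g$.

At $s=1$ we have $\Phi=\exp\Psi$. The level set is the union of the spaces
$$G\times_{G_\xi}\big(\Psi^{-1}(\xi)\times\{-\nu\}\big),$$
where $\xi\in\t$, $\exp\xi=g$, and $\xi$ is taken up to conjugacy. Note that
$G_\xi\subset G_\nu$. As $N$ is symplectic and the stabilizers are finite,
$\xi$ is a regular value of $\Psi$. The definition of $N^\sharp_\xi$ is
Weyl invariant, so we need not take $\xi$ dominant. Along
$\Psi^{-1}(\xi)\times\{-\nu\}$ we have the standard symplectic splitting
\begin{equation}\label{split}
TN'=TN_\xi\oplus R,\qquad
R=(\g_\xi)_\C\oplus T_\xi\Orb_\xi\oplus T_{-\nu}\Orb_{-\nu}.
\end{equation}
The infinitesimal action and $d\Phi'$ give a sequence of $G_\xi$-modules
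\begin{equation}\label{exact}
0\to\g\to R\to\g\to\g_\nu/\g_\xi\to0,
\end{equation}
whose maps do not depend on the point. The image of $d\Phi'$ is
$\g_\xi+\on{im}(\Ad_g-1)=\g_\xi\oplus\g_\nu^\perp$, and counting dimensions
shows that the sequence is exact. The cokernel is the real module
underlying $E_\xi$. Thus the level set at $s=1$ is cut out cleanly, with
excess bundle $E_\xi$.

In case (i), $Z$ is cut out transversally and $E_\xi=0$. We put $\ZZ=Z/G$.
The form $\om'$ descends to a closed form on $\ZZ$.

In case (ii), choose an invariant neighbourhood $\mathcal U$ of $Z$ on
which $G/Z(G)$ acts freely and $c^{-1}\Phi'$ is close to $e$. Then
$\sigma=\log(c^{-1}\Phi')$ is a section of the bundle
$\mathcal U\times_G\g$ over the manifold $\mathcal U/G$. Make it transverse
by a small compactly supported perturbation, trivial at $s=0$. At $s=1$,
take the perturbation near each $N_\xi$ to be the pull-back, to a tubular
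neighbourhood, of a small transverse section of $E_\xi$. Let $\ZZ$ be the
zero locus. Its ends are $F(N)_g$ and the $N_\xi^\sharp$. If $\vartheta$ is
a principal connection on $\mathcal U$, then
$$\om'-\sigma^*\varpi+d(\sigma,\vartheta)$$
is closed and basic. We restrict it to $\ZZ$. Both ends lie in
$\{\sigma=0\}$, where it agrees with $\om'$.

In both cases the form restricts to the symplectic form at $s=0$. At $s=1$
it restricts to the reduced form of $N_\xi$, since all the terms added to
$\om_N$ vanish on $\Psi^{-1}(\xi)\times\{-\nu\}$. Equivariant bundles on $N$
pull back to $N'\times[0,1]$ and descend to $\ZZ$.

\subsection{The complex structure}

Choose $l$ with $\Psi(N)\subset l\,\Dom$. For $(x,s)\in N'\times[0,1]$ put
$$
\beta(x,s)=\Big((1-s)\Psi_1,\dots,(1-s)\Psi_m,
\underbrace{\tfrac sl\Psi,\dots,\tfrac sl\Psi}_{l},\Psi_{m+1}\Big),
$$
and let $\zeta(x,s)\in\Dom^k$ be $\beta(x,s)$ preceded by $m+1$ zeros. Then
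$\Pi_k(\zeta)=\Phi'$. So $\Omega_\zeta$ is non-degenerate on and near $Z$.
We give $\ZZ$ the stable complex structure
\begin{equation}\label{structure}
T\ZZ\oplus\g_\C\oplus(\V,\Omega_0)\cong
\R\oplus(TN',\om_{N'})\oplus(\V,\Omega_\zeta).
\end{equation}
Here the real part of $\g_\C$ goes to the orbit directions, the imaginary
part goes to the normal directions of the level set, and $\V$ is mapped by
the identity. It remains to identify this structure at the two ends.

\begin{lemma}
At $s=0$, \eqref{structure} is the stable complex structure of the
symplectic form of $F(N)_g$.
\end{lemma}

\begin{proof}
For $0<t\le1$ let $(\om^{(t)},\Phi^{(t)})$ be the q-Hamiltonian structure
$F(N',t\om_{N'})$, so that $\Phi^{(t)}=\prod_{i\le m+1}\exp t\Psi_i$. Along
$\{\Phi^{(1)}=c\}$ the moment map condition is the same as in the
Hamiltonian case. Hence the symplectic structure of the quotient is given
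by $TF(N)_g\oplus\g_\C\cong(TN',\om^{(1)})$, with the same real isomorphism
as above. So it suffices to join $\om^{(1)}\oplus\Omega_0$ to
$\om_{N'}\oplus\Omega_{\zeta(x,0)}$ through invariant symplectic forms on
$TN'\oplus\V$ over this level set.

For $\zeta\in\Dom^k$, the fusion of $F(N',t\om_{N'})$ with $F(Q^k)$ has at
$(x,\zeta)$ the form
$$
B(t,\zeta)=\om^{(t)}+\Omega_\zeta
+\tfrac12\big((\Phi^{(t)})^*\theta,\Pi_k^*\ol\theta\big).
$$
It is non-degenerate if $\Phi^{(t)}(x)\Pi_k(\zeta)=c$. We use three paths.

First, multiply the last term of $B(1,0)$ by $r\in[0,1]$. All these forms
are non-degenerate. Indeed, pairing a null vector with the $a_j$-directions
shows that its $\psi_j$-components vanish. Pairing with $TN'$ then shows
that its $TN'$-component vanishes, and so the vector is zero. This joins
$\om^{(1)}\oplus\Omega_0$ to $B(1,0)$.

Next put
$$\zeta^t=\big(-t\Psi_{m+1},\dots,-t\Psi_1,\beta(x,0)\big).$$
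We have $\Pi_k(r\zeta^1)=e$ for all $r$. So the forms $B(1,r\zeta^1)$,
$r\in[0,1]$, are non-degenerate, and join $B(1,0)$ to $B(1,\zeta^1)$.

Finally $\Phi^{(t)}\Pi_k(\zeta^t)=\Phi^{(1)}=c$, so $B(t,\zeta^t)$ is
non-degenerate for $0<t\le1$. As $t\to0$ we have
$\om^{(t)}=t\om_{N'}+O(t^2)$, and the last term of $B$ is $O(t)$. After
rescaling $TN'$ by $t^{-1/2}$, this path extends continuously to $t=0$. Its
value there is $\om_{N'}\oplus\Omega_{\zeta^0}$, and
$\zeta^0=\zeta(x,0)$.
\end{proof}

\begin{lemma}
At $s=1$, \eqref{structure} is the stable complex structure \eqref{sharp}.
\end{lemma}

\begin{proof}
On $\Psi^{-1}(\xi)\times\{-\nu\}$ the polygon $\zeta$ is constant. Its
entries lie in the centre of $\g_\xi$, and their sum is $\lambda=\xi-\nu$,
with $\exp\lambda=c$. Add $E_\xi$ to both sides of \eqref{structure}. By
\eqref{split} and \eqref{exact}, the result is the sum of the isomorphism
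$TN_\xi^\sharp\oplus E_\xi\cong TN_\xi$ and a constant real
$G_\xi$-isomorphism
$$
A=\g_\C\oplus(\V,\Omega_0)\longrightarrow
B=R\oplus E_\xi\oplus(\V,\Omega_\zeta).
$$

Consider first the part fixed by the identity component of $Z(G_\xi)$. On
$(\g_\xi)_\C$ the isomorphism is the identity, because
$\exp(\xi+\eta)\exp(-\nu)=c\exp\eta$ for $\eta\in\g_\xi$. On
$(\g_\xi\oplus\g_\xi)^k$ the forms $\Omega_{t\zeta}$ are all non-degenerate,
because $\lambda$ is central in $\g_\xi$. So this part contributes nothing.

By Lemma \ref{Rep}, it remains to compute $B-A$, and we may do so on $T$.
Let $\alpha(\xi)>0$, and let $[\,\cdot\,]$ denote $1$ or $0$ according as
the enclosed statement is true or false. Recall that $|\alpha(\nu)|<1$ and
$\alpha(\lambda)\in\Z$. By Lemma \ref{Flow}, the multiplicity of $\C_\alpha$
in $B-A$ is
$$
1+[\alpha(\nu)<0]+[\alpha(\xi)\in\Z]-1-\alpha(\lambda)
=1-\lceil\alpha(\xi)\rceil ,
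$$
and that of $\C_{-\alpha}$ is
$$
[\alpha(\nu)>0]-1+\alpha(\lambda)=\lceil\alpha(\xi)\rceil-1 .
$$
Thus $B-A=\ol K_\xi-K_\xi$.
\end{proof}

This completes the proof of Theorem \ref{Linear}.

\section{An obstruction}

We now prove Theorem \ref{Obstruction}. By a $G$-orbifold we mean, as
everywhere above, a quotient $P/R$ of a compact $G\times R$-manifold by a
locally free action of a compact Lie group $R$. The theorem follows from
the next two lemmas.

\begin{lemma}
Suppose that $\Gamma\subset G$ has odd order, and that its centralizer $C$
is finite and non-abelian. Then the conclusion of Theorem \ref{Obstruction}
holds for $G$.
\end{lemma}

\begin{proof}
Suppose that $Y=P/R$ is such a cobordism, with equivariant map
$\Phi:Y\to G$. For a homomorphism $\rho:\Gamma\to R$, let $P^\rho$ be the
fixed set of the graph of $\rho$, and let $R_\rho$ be the centralizer of
$\rho$. Let $Y^\Gamma$ be the union of the $P^\rho/R_\rho$ over the finitely
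many conjugacy classes of $\rho$. This is a compact orbifold with boundary.
Over $G\times G$ it is the ordinary fixed set $C\times C$.

The normal bundle of $Y^\Gamma$ is a bundle of real $\Gamma$-modules without
invariants. As $|\Gamma|$ is odd, no non-trivial irreducible complex
representation is self-dual. Choosing one from each dual pair makes the
normal bundle complex. This orients $Y^\Gamma$. All points of $C\times C$
receive the same sign, because left translation by $C\times C$ preserves the
orientation of $G\times G$ and commutes with $\Gamma$.

Choose $u,v\in C$ with $[u,v]\ne e$. The component of $Y^\Gamma$ through
$(u,v)$ is oriented and one-dimensional, so it is an interval. On it $\Phi$
takes values in $C$, and hence is constant. The other endpoint cannot lie
over $H$, since there $\Psi\in\g^\Gamma=0$ and so $\Phi=e$. Hence both
endpoints lie in $C\times C$, with opposite signs. This is a contradiction.
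\end{proof}

\begin{lemma}
The simply connected groups $F_4$, $E_6$ and $E_8$ contain such a subgroup
$\Gamma$.
\end{lemma}

\begin{proof}
By Borel--de Siebenthal \cite{BdS}, these groups contain an element whose
centralizer is $L=\SU(p)^d/A$, with $(p,d)=(3,2)$, $(3,3)$ and $(5,2)$
respectively. Here $A$ is generated by $(q^{k_1},\dots,q^{k_d})$, where
$q=e^{2\pi i/p}$ and no $k_i$ is divisible by $p$.

Let $x,y\in\SU(p)$ be the clock and shift matrices, with $[x,y]=q$. Put
$\sigma_1=-1$ and $\sigma_i=1$ for $i>1$. Let $\Gamma$ be the $p$-group
generated by $Z(L)$, $(x,\dots,x)$ and $(y^{\sigma_ik_i})_i$. Its
centralizer lies in $L$. It is finite, because $x$ and any non-trivial power
of $y$ together act irreducibly on $\C^p$.

The elements $u=(x^{\sigma_i})_i$ and $v=(y^{k_i})_i$ centralize $\Gamma$,
since each commutator with a generator is trivial or equals
$(q^{k_i})_i^{\pm1}\in A$. But $[u,v]=(q^{\sigma_ik_i})_i$ is not in $A$,
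because $p$ is odd and $d\ge2$.
\end{proof}

\end{document}
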